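\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prad}{\widehat{p}_\mathrm{rad}}
\newcommand{\ptan}{\widehat{p}_\mathrm{tan}}
\newcommand{\CC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\title{\bf Static self-gravitating elastic balls:\\ general materials and sharp central densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The existence theorem of Alho and Calogero for static self-gravitating Newtonian elastic balls is extended to materials with no prescribed asymptotic behavior. In particular, a strongly elliptic isotropic hyperelastic material with a natural state admits a ball with a given central density above the reference density if and only if the corresponding central pressure is positive. The central densities of all strongly regular balls are then characterized for Saint Venant-Kirchhoff, John, Hadamard and Signorini materials. This proves the conjecture of Alho and Calogero on the Signorini model and answers their questions on the John and Hadamard models.
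\end{abstract}

\section{Introduction and main results}
A spherically symmetric body with density $\rho$, radial pressure $p_\mathrm{rad}$ and tangential pressure $p_\mathrm{tan}$ is in equilibrium under its own Newtonian gravity when
\begin{equation}\label{static}
\frac{dp_\mathrm{rad}}{dr}=\frac2r(p_\mathrm{tan}-p_\mathrm{rad})-\rho\frac{m}{r^2},\qquad m(r)=4\pi\int_0^r\rho(s)s^2\,ds.
\end{equation}
We close this equation with the Eulerian constitutive equations of~\cite{AC18},
\begin{equation}\label{EOS}
p_\mathrm{rad}=\prad(\delta,\eta),\quad p_\mathrm{tan}=\ptan(\delta,\eta),\qquad \delta=\frac{\rho}{\mathcal K},\quad \eta=\frac{m}{\frac{4\pi}{3}\mathcal K r^3},
\end{equation}
where $\mathcal K>0$ is the reference density. Throughout the paper $\prad,\ptan\in C^1((0,\infty)^2)$ and
\begin{equation}\label{iso}
\prad(\delta,\delta)=\ptan(\delta,\delta)\quad\text{for all }\delta>0.
\end{equation}
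The material is hyperelastic if there is a stored energy function $\widehat w\in C^2((0,\infty)^2)$ with
\begin{equation}\label{hyper}
\prad=\delta^2\partial_\delta\widehat w,\qquad \ptan=\prad+\tfrac32\delta\eta\,\partial_\eta\widehat w.
\end{equation}
A solution of~\eqref{static}--\eqref{EOS} is called regular if $\rho$ is positive, continuous up to $r=0$, and $C^1$ for $r>0$. We write $\rho_c=\rho(0)$ and $\delta_c=\rho_c/\mathcal K$.

\begin{definition}\label{balldef}
A regular solution on an interval $[0,R]$, $0<R<\infty$, is a \emph{ball in the wide sense} if $p_\mathrm{rad}>0$ on $[0,R)$ and $p_\mathrm{rad}(R)=0$. It is a \emph{ball} if in addition $p_\mathrm{tan}>0$ on $[0,R)$. It is \emph{strongly regular} if $\rho,p_\mathrm{rad},p_\mathrm{tan}$ belong to $C^1([0,R])$ and have zero derivative at $r=0$.
\end{definition}

Extended by zero for $r>R$, a ball is a regular static self-gravitating elastic ball in the sense of~\cite{AC}. Note that~\eqref{EOS} is imposed up to the surface, so that $\rho(R)>0$.

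Alho and Calogero~\cite[Theorem 2]{AC} proved that a unique ball exists for $1<\delta_c<\Delta$, where $\Delta$ depends on the material, under eight assumptions on $\prad,\ptan$. Three of these assumptions prescribe power-law behavior at vanishing density, restrict the exponents, and impose a Dulac inequality. They exclude the Seth model, which was treated separately in~\cite{AC18}, and the Signorini model, for which existence is conjectured in~\cite{AC}. That paper also asks whether John balls exist with $\delta_c<1$, and whether, for Hadamard materials or in general, $\Delta$ can be replaced by the density $\Delta_\flat$ at which hyperbolicity is lost at the center. These models were subsequently studied numerically in~\cite{ACL,Lil}; see also the review in~\cite{ANPR}. Calogero~\cite{Cal} proved existence for part of a scale invariant family of prestressed materials. Other work on self-gravitating elastic bodies is perturbative~\cite{BS}, variational with a prescribed reference body~\cite{CL,NS}, or devoted to particular models~\cite{JKCG}.

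Our first result concerns the center. It extends~\cite[Theorem 1]{AC}, which requires $C^2$ constitutive functions and $\omega=3$, where
\[
\omega(\delta)=3+\frac{\partial_\eta(\prad+2\ptan)(\delta,\delta)}{\partial_\delta\prad(\delta,\delta)}.
\]

\begin{theorem}\label{centertheo}
Let $\delta_c>0$, $\partial_\delta\prad(\delta_c,\delta_c)\neq0$ and $\omega(\delta_c)>0$. Near $r=0$ there is exactly one regular solution with $\delta(0)=\delta_c$. It satisfies
\[
|\delta'|+|\eta'|+|p_\mathrm{rad}'|+|p_\mathrm{tan}'|\le Cr,
\]
and $\eta-\delta$ has the sign of $\partial_\delta\prad(\delta_c,\delta_c)$ for small $r>0$. For hyperelastic materials $\omega=3$ wherever it is defined.
\end{theorem}

The main theorem uses four assumptions, stated in Section~\ref{assumptions}. Assumption~\ref{A} says that the reference state is stress-free and $\omega(\delta_c)>0$. The other three involve only states with nonnegative radial pressure. They are hyperbolicity (\ref{B}), a one-sided condition which is void if these states stay away from zero density (\ref{C}), and positivity of the tangential pressure (\ref{D}).

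\begin{theorem}\label{maintheo}
Let $\delta_c>1$ and $\prad(\delta_c,\delta_c)>0$. Under Assumptions~\ref{A}--\ref{C} there is a unique ball in the wide sense with central density $\rho_c=\mathcal K\delta_c$. It is strongly regular, and for $r\in(0,R]$
\begin{equation}\label{bounds}
\partial_\delta\prad(\delta,\eta)>0,\qquad \rho<\rho_c,\qquad \tfrac{4\pi}3\max(\rho,\mathcal K)r^3<m<\tfrac{4\pi}3\rho_cr^3.
\end{equation}
If Assumption~\ref{D} holds as well, it is a ball.
\end{theorem}

Theorem~\ref{maintheo} contains~\cite[Theorem 2]{AC} and the existence of Seth balls~\cite{AC18}, see Proposition~\ref{compare}. For hyperelastic materials no hypothesis at zero density is needed.

\begin{theorem}\label{hypertheo}
Let the material be hyperelastic with $\prad(1,1)=0$, and let $\delta_c>1$.
\begin{itemize}
\item[(a)] Suppose that hyperbolicity and the Baker-Ericksen inequality hold in the form
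\begin{equation}\label{SE}
\partial_\delta\prad>0,\quad \ptan\ge\prad\qquad\text{for }1\le\eta\le\delta_c,\ 0<\delta\le\eta.
\end{equation}
Then a ball with $\delta(0)=\delta_c$ exists if and only if $\prad(\delta_c,\delta_c)>0$. It is unique, strongly regular and satisfies~\eqref{bounds}.
\item[(b)] Suppose only that $\prad(\delta_c,\delta_c)>0$ and that Assumptions~\ref{B} and~\ref{D} hold. Then the regular solution exists, with positive pressures, on a bounded interval $[0,R)$, and $p_\mathrm{rad}\to0$ as $r\to R$. It extends to a ball unless $\inf\rho=0$, and this exception does occur.
\end{itemize}
\end{theorem}

{\it Remark.} Both inequalities in~\eqref{SE} follow from strong ellipticity, see~\cite{MH}, and~\cite{Cal} for their Eulerian form. Part (a) therefore applies for all $\delta_c>1$ to every strongly elliptic isotropic stored energy with a natural state, whatever its growth.

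In Section~\ref{examples} we examine all $\delta_c\in(0,\infty)$ for the four hyperelastic models of~\cite{AC}. With $\nu$ denoting the Poisson ratio, strongly regular balls exist exactly for the following data.
\begin{center}
\begin{tabular}{ll}
\hline
Saint Venant-Kirchhoff & $(1,\Delta_\flat)$\\
John & $(1,\infty)$, and an interval $[\Delta_\circ,\Delta_*)\subset(0,1)$ if $\nu<1/3$\\
Hadamard & a subset of $(1,\Delta_\flat)$, all of it if and only if $\nu\le\nu_*$\\
Signorini & $(1,\infty)$, and an interval $[\Delta_\circ,\Delta_*)\subset(0,1)$ if $\nu<-5/8$\\
\hline
\end{tabular}
\end{center}
Here $\nu_*\in(0.39,0.47)$ is a universal constant, and the subset is described in Theorem~\ref{hadtheo}. Thus $\Delta$ cannot be replaced by $\Delta_\flat$ in general. The two intervals $[\Delta_\circ,\Delta_*)$, and the absence of Saint Venant-Kirchhoff balls for $\delta_c\geq\Delta_\flat$, were predicted numerically in~\cite{ACL}. The last prediction needs one correction: at $\delta_c=\Delta_\flat$ there is a ball, whose density has a conical peak at the center.

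{\it Remark.} The constants $\Delta_\circ$ and $\nu_*$ are not obtained in closed form. We do not prove uniqueness at $\delta_c=\Delta_\flat$, nor do we classify Hadamard balls at this value that are not strongly regular. Prestressed materials such as those of~\cite{Cal} are outside the scope of the paper.

The proof in~\cite{AC} follows the solution to $r=\infty$, determines its limit, and truncates afterwards. We keep the variables of~\cite{AC} and its observation that $\delta<\eta$ is preserved, but follow the solution only while $p_\mathrm{rad}>0$, as Park~\cite{Park} does for the relativistic problem. On this interval $\eta>1$, so the gravitational acceleration grows at least linearly in $r$. If the interval were unbounded, gravity would force $\delta\le\eta/2$ for large $r$, and then $\eta$ would tend to zero. Hence the radius is finite, and it remains only to keep the density away from zero.

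\section{Proof of Theorem~\ref{centertheo}}\label{center}
As in~\cite{AC} let $x=\eta^{1/3}$ and $y=\delta/\eta$. Put
\[
P(x,y)=\prad(x^3y,x^3),\quad Q(x,y)=\ptan(x^3y,x^3),\quad u=1-y,\quad k=\tfrac{4\pi}3\mathcal K^2,\quad x_c=\delta_c^{1/3}.
\]
A dot denotes $d/dt$, where $t=\log r$, and $p=p_\mathrm{rad}$. Equation~\eqref{static} becomes
\begin{equation}\label{xp}
\dot x=-xu,\qquad \dot p=2(Q-P)-kr^2x^6y,
\end{equation}
or equivalently
\begin{equation}\label{xy}
\dot x=-xu,\qquad P_y\,\dot y=B-kr^2x^6y,\qquad B:=uxP_x+2(Q-P).
\end{equation}
Regular solutions start at $(x_c,1)$. By~\eqref{iso} the function $\Theta=(Q-P)/u$ is continuous, with $\Theta=P_y-Q_y$ at $y=1$. We have $B=uU$, where $U=xP_x+2\Theta$. The chain rule and the derivative of~\eqref{iso} give
\[
\omega(x^3)=U(x,1)/P_y(x,1).
\]
Near a point where $P_y\ne0$ we can solve $p=P(x,y)$ for $y=Y(x,p)$, and~\eqref{xp} becomes a system for $(x,p)$ with a $C^1$ right hand side. Local existence and uniqueness therefore hold at such points when $r>0$. At $r=0$ we use the following variant of a standard result on singular initial value problems, cf.~\cite{RS}.

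\begin{lemma}\label{singular}
Let $\Phi(r,Z)$ be $C^1$ near $(0,Z_0)\in\R\times\R^2$, with $\Phi(0,Z_0)=0$. Suppose that $A=D_Z\Phi(0,Z_0)$ satisfies $\sup_{t\ge0}|e^{tA}|<\infty$. Then, for small $r>0$, the equation $\dot Z=\Phi(r,Z)$ has exactly one solution with $Z-Z_0=O(r)$. If $\Phi$ is smooth and $Z_0$ moves along a smooth curve of such points, then $(Z-Z_0)/r$ is $C^1$ in the parameter, with respect to the supremum norm.
\end{lemma}
\begin{proof}
Translate $Z_0$ to the origin and put $N=\Phi-AZ$. A function $Z=O(r)$ is a solution if and only if
\[
Z(r)=\int_0^r(r/s)^A\,N(s,Z(s))\,\frac{ds}{s}.
\]
We have $N(s,0)=O(s)$. For fixed $M$, the Lipschitz constant of $N$ in $Z$ on $\{s\le\varepsilon,\ |Z|\le M\varepsilon\}$ tends to zero with $\varepsilon$. Hence for every large $M$, and $\varepsilon$ small enough, the right hand side is a contraction of the ball of radius $M$ in the norm $\sup_{(0,\varepsilon]}|Z|/r$. This remains true for nearby values of the parameter if the matrix $A$ is kept fixed. Since $N(s,s\zeta)/s$ is then smooth in $s$, $\zeta$ and the parameter, the last claim follows from the uniform contraction principle.
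\end{proof}

Apply the lemma to~\eqref{xp} with $Z=(x,p)$ and $Z_0=(x_c,P(x_c,1))$. At $r=0$ the vector field is $(1-Y)(-x,2\Theta)$, and $\nabla(1-Y)=(P_x,-1)/P_y$. Thus $A$ has rank one and trace $-\omega(\delta_c)<0$, so $e^{tA}$ is bounded for $t\geq 0$. This gives a regular solution.

Conversely, along any regular solution with the same center datum,
\[
\dot u=-\widetilde\omega(r)u+r^2g(r),\qquad \widetilde\omega=U/P_y,\quad g=kx^6y/P_y,
\]
where $\widetilde\omega$ and $g$ are continuous at $r=0$. As $u$ is bounded and $\widetilde\omega(0)>0$, variation of constants and dominated convergence yield
\begin{equation}\label{uasymp}
u(r)=\int_0^r\exp\Big(-\int_s^r\widetilde\omega(\tau)\frac{d\tau}\tau\Big)\,s\,g(s)\,ds=\frac{g(0)+o(1)}{\omega(\delta_c)+2}\,r^2 .
\end{equation}
So $u$ has the sign of $P_y(x_c,1)$, and $\dot x,\dot y=O(r^2)$. This proves the estimate in the theorem. It also gives $Z-Z_0=O(r^2)$, whence uniqueness by Lemma~\ref{singular}.

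Finally, for a hyperelastic material put $\mathcal W(x,y)=\widehat w(x^3y,x^3)$. Then $P=x^3y^2\mathcal W_y$ and $2Q=x^4y\mathcal W_x-P$, and differentiation gives the identity, noted in~\cite{AC},
\begin{equation}\label{identity}
xP_x-yP_y-2yQ_y=2(P-Q).
\end{equation}
At $y=1$ it reads $U=3P_y$, that is, $\omega=3$.\qed

\section{Assumptions on the constitutive functions}\label{assumptions}
Fix $x_c>1$ with $P(x_c,1)>0$ and define the compression region
\[
\CC=\{(x,y):\ 1\le x\le x_c,\ 0<y\le1,\ P(x,y)\ge0\}.
\]

\begin{assumption}\label{A}
$P(1,1)=0$ and $\omega(\delta_c)>0$.
\end{assumption}

\begin{assumption}\label{B}
$P_y>0$ on $\CC$.
\end{assumption}

By Assumption~\ref{B}, if $(x,y)\in\CC$ then $P(x,\cdot)$ is strictly increasing on $[y,1]$. In particular, for $1\le x_0\le x_c$,
\begin{equation}\label{barrier}
P(x_0,1)=0\quad\Longrightarrow\quad P(x_0,y)<0\ \text{ for }0<y<1.
\end{equation}

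\begin{assumption}\label{C}
For every $L>0$ there are $\varepsilon,C>0$ such that $B+CyP_y\ge Ly$ on $\CC\cap\{y<\varepsilon\}$.
\end{assumption}

This is void when $\CC$ is compact, that is, when $y$ is bounded away from zero on $\CC$.

\begin{assumption}\label{D}
$Q>0$ at the points of $\CC$ where $P>0$.
\end{assumption}

\begin{proposition}\label{compare}
Assumptions~\ref{A}--\ref{D} and the inequality $P(x_c,1)>0$ hold under the hypotheses of~\cite[Theorem 2]{AC}. They also hold for the Seth model for all $\delta_c>1$.
\end{proposition}
\begin{proof}
The hypotheses of~\cite[Theorem 2]{AC} include $P(1,1)=0$, $P(x_c,1)>0$, $U(x_c,1)>0$, and $Q>0$ on $\CC\cap\{y<1\}$. They also include the representations
\[
P_y=(\lambda+2\mu)x^{-a}y^{-b}\,\Gamma,\qquad U=(\lambda+2\mu)x^{-a}y^{1-b}\,\Upsilon,
\]
where $b>0$, $\lambda+2\mu>0$, and $\Gamma,\Upsilon$ are continuous on $[1,x_c]\times[0,1]$ with $\Gamma>0$. Hence $P_y\ge c_1>0$ and $B\ge-c_2yP_y$ on $\CC$. Assumption~\ref{C} follows with $C=c_2+L/c_1$, and the others are immediate.

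In the Seth model, where $\mu>0$ and $3\lambda+2\mu>0$,
\[
P=\lambda x^2+\tfrac12(\lambda+2\mu)x^2y^2-\tfrac12(3\lambda+2\mu),\qquad Q=P+\mu x^2(1-y^2).
\]
Here $P(x,1)$ has the sign of $x-1$, $P_y>0$, $\omega=3$, and $Q\ge P$ for $y\le1$. Assumption~\ref{C} holds because $B\to2(\lambda+\mu)x^2>0$ as $y\to0$, uniformly on $[1,x_c]$.
\end{proof}

\section{Proof of Theorem~\ref{maintheo}}\label{proof}
The theorem is a consequence of the following continuation result.

\begin{proposition}\label{continuation}
Let $P(1,1)=0$ and let Assumption~\ref{B} hold. Take data at $r_1>0$ with $1<x\le x_c$, $0<y<1$ and $P>0$. Let $[r_1,R)$ be the maximal interval on which the solution of~\eqref{xy} exists and stays in the open set $\{P>0,\ P_y>0\}$. Then:
\begin{itemize}
\item[(i)] $y<1$ and $x>1$ on $[r_1,R)$, and $x$ is strictly decreasing;
\item[(ii)] $R<\infty$;
\item[(iii)] if $\inf y>0$, the solution extends to a $C^1$ solution on $[r_1,R]$ with values in $\CC$, and $p(R)=0$, $y(R)<1<x(R)$;
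\item[(iv)] Assumption~\ref{C} implies $\inf y>0$.
\end{itemize}
\end{proposition}

\subsection*{Proof of Theorem~\ref{maintheo}}
Since $(x_c,1)\in\CC$, we have $P_y(x_c,1)>0$. Theorem~\ref{centertheo} gives a unique regular solution on some $[0,r_1]$, with $y<1$, $1<x<x_c$ and $p>0$ on $(0,r_1]$. By Proposition~\ref{continuation} it continues to a ball in the wide sense, which is strongly regular by Theorem~\ref{centertheo}. On $(0,R]$ we have $P_y>0$, $y<1$ and $1<x<x_c$, which gives~\eqref{bounds}. The continuation is unique because $P_y>0$ along it, and the radius has to be the first zero of $p$. Under Assumption~\ref{D}, $p_\mathrm{tan}>0$ on $[0,R)$.\qed

\subsection*{Proof of Proposition~\ref{continuation}}
(i) At a point where $y=1$ we have $B=0$, hence $\dot y<0$. So $y$ cannot reach $1$ from below, and $\dot x<0$. By~\eqref{barrier} with $x_0=1$, $x$ cannot reach $1$ while $p\geq0$. In particular the solution stays in $\CC$.

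(ii) On the compact set $\CC\cap\{y\ge1/2\}$ the functions $B$ and $P_y>0$ are bounded, and $x^6y\ge1/2$. By~\eqref{xy} there is $r_2$ such that $\dot y\le-1$ whenever $r\ge r_2$ and $y\ge1/2$. If $R=\infty$, then $y\le1/2$ for all large $r$. This gives $\dot x\le-x/2$, which contradicts $x>1$.

(iii) The solution stays in a compact subset of $\CC$, on which $P_y$ has a positive minimum. Thus $(x',y')$ is bounded, $(x,y)$ has a limit in $\CC$ as $r\to R$, and by~\eqref{xy} the derivative has a limit too. Maximality forces $p(R)=0$. The arguments in (i) apply at $r=R$ as well.

(iv) Use Assumption~\ref{C} with $L=kR^2x_c^6$. Whenever $y<\varepsilon$,
\[
P_y\dot y\ge B-Ly\ge-CyP_y .
\]
Hence $y\ge\min(\varepsilon,y(r_1))\,(r_1/R)^C$ on $[r_1,R)$.\qed

\section{Hyperelastic materials}\label{hypersec}
We shall also need the Lagrangian variables, cf.~\cite{Ball}. The reference radius is $z=rx$, with $dz/dr=xy>0$. The tangential and radial stretches are
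\[
v=\frac rz=\frac1x,\qquad v_1=\frac{dr}{dz}=v+z\frac{dv}{dz}=\frac1{xy}.
\]
Let $W(v_1,v)=\widehat w(v_1^{-1}v^{-2},v^{-3})$, with partial derivatives $W_1,W_2$. Equations~\eqref{hyper} and~\eqref{xp} give
\begin{equation}\label{lagrange}
P=-\frac{W_1}{v^2},\qquad Q=-\frac{W_2}{2v_1v},\qquad \frac{d}{dz}(z^2W_1)-zW_2=\frac{kz^3}{v^2}.
\end{equation}

\subsection*{Proof of Theorem~\ref{hypertheo}}
(a) Positivity of the central pressure is necessary by definition. Suppose that it holds. Assumptions~\ref{A},~\ref{B} and~\ref{D} follow from~\eqref{SE} and $\omega=3$, so it suffices to prove that $\CC$ is compact. Let $(\delta,\eta)$ correspond to a point of $\CC$ with $\delta\le1$. The radial pressure is nonnegative between $(\delta,\eta)$ and $(\eta,\eta)$, so $\partial_\delta\widehat w\ge0$ on this segment. By~\eqref{hyper} and~\eqref{SE}, $\partial_\eta\widehat w\ge0$ between $(\delta,1)$ and $(\delta,\eta)$. Therefore
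\[
\widehat w(\delta,1)\le\widehat w(\delta,\eta)\le\widehat w(\eta,\eta)\le\max_{1\le s\le\delta_c}\widehat w(s,s).
\]
On the other hand $\partial_\delta\widehat w(\delta,1)\le\prad(\frac12,1)\,\delta^{-2}$ for $\delta\le\frac12$, and $\prad(\frac12,1)<0$. So $\widehat w(\delta,1)\to\infty$ as $\delta\to0$. It follows that $\delta$, and hence $y$, is bounded away from zero on $\CC$.

\medskip
(b) Let $x_0\in[1,x_c)$ be the largest zero of $P(\cdot,1)$ in $[1,x_c]$, and put $v_0=1/x_0$. We first show that
\begin{equation}\label{infP}
\inf_{0<y\le1}P(x,y)\le0\qquad\text{for }x_0\le x\le x_c.
\end{equation}
By Assumptions~\ref{B},~\ref{D} and continuity, $Q\ge0$ on $\CC$. For $L>1$ consider the continuous function
\[
M_L(v)=\min_{v\le v_1\le L}W(v_1,v),\qquad 1/x_c\le v\le v_0.
\]
If $v<v_0$ then $W_1(v,v)<0$, so a minimizer satisfies $v_1>v$ and $W_1(v_1,v)\le0$. It therefore corresponds to a point of $\CC$, and $W_2(v_1,v)\le0$. The same $v_1$ is admissible for slightly larger $v$, so the upper right Dini derivative of $M_L$ is nonpositive. Consequently $M_L(v)\ge M_L(v_0)$, and $M_L(v_0)=W(v_0,v_0)$ by~\eqref{barrier}. As $L$ is arbitrary, $W(\cdot,v)$ is bounded below on $[v,\infty)$. This proves~\eqref{infP}.

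Now start the solution by Theorem~\ref{centertheo}, and let $R<\infty$ be as in Proposition~\ref{continuation}. By~\eqref{barrier}, $x$ decreases to a limit $x_R\ge x_0$. Since $(r^2p)'=2rQ-kr^3x^6y$ is bounded below, $p$ has a limit $p_R\in[0,\infty]$ as $r\to R$. Suppose that $p_R>0$. By~\eqref{infP} there is $y_0\le 1$ with $P(x_R,y_0)<p_R$, so $P(x(r),y_0)<p(r)$ for $r$ near $R$. As $P(x(r),\cdot)$ increases on $[y(r),1]$, this forces $y(r)>y_0$. Proposition~\ref{continuation}(iii) then gives $p_R=0$, a contradiction. Thus $p_R=0$. If $\inf\rho>0$ we obtain a ball, again by Proposition~\ref{continuation}(iii).

It remains to give an example with $\inf\rho=0$. Choose a smooth function $d(v)$ with $d=0$ on $(0,\frac14]$, $d(1)=1$ and $0\le d'\le\frac32$. Let
\[
W=\frac1{v_1}+d(v)^2(v_1-v)+\int_1^v\Big(3d(s)^2-\frac2{s^2}\Big)ds .
\]
Then $W_1=d^2-v_1^{-2}$ and $W_2=2dd'(v_1-v)+2d^2-2v^{-2}$. So~\eqref{iso} holds, $P(1,1)=0$, $P_y>0$ everywhere, and $P(x,1)>0$ for $x>1$. If $v<1$ and $P\ge0$, then $dv_1\le1$ and $d\ge(3v-1)/2$, whence
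\[
W_2\le2(1-dv)\Big(d'-\frac1{v^2}-\frac dv\Big)<0 .
\]
Thus Assumptions~\ref{B} and~\ref{D} hold for all $\delta_c>1$.

For $x\ge4$ we have $P=x^4y^2$ and $Q=x^4y$. Use these formulas for all $x$ for the moment. With $V=kr^2x^2/2$, the system~\eqref{xy} becomes
\[
\dot y=(1-y)(1+2y)-V,\qquad \dot V=2yV .
\]
Suppose that $y>0$ for all $t$ along the regular solution. Then the increasing function $V$ is bounded, so $\int^\infty y\,dt<\infty$. Since $\dot y$ is bounded, $y\to0$, and this forces $V\uparrow1$. But then $\dot y>y(1-2y)>0$ for large $t$, which is absurd. So $y$ vanishes at a finite radius $R$, and $p>0$ on $[0,R)$. The scaling $(x(r),y(r))\mapsto(cx(cr),y(cr))$ shows that $x(R)/x_c$ is independent of $x_c$. For large $x_c$ the solution therefore stays in $\{x\ge4\}$ and solves the equations of the original material.\qed

\medskip
{\it Remark.} The example shows that Assumption~\ref{C} cannot be deleted from Theorem~\ref{maintheo}.

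\subsection*{Centers that are not strictly hyperbolic}
\begin{proposition}\label{degenerate}
Let the material be hyperelastic with a smooth stored energy function.
\begin{itemize}
\item[(i)] If $P>0>P_y$ on $\{x\ge x_c,\ y\ge1\}$, there is no ball in the wide sense with $x(0)=x_c$.
\item[(ii)] If $P_y(x_c,1)=0$, there is no strongly regular ball in the wide sense with $x(0)=x_c$.
\item[(iii)] If $P_y(x_c,1)=0$, $\alpha:=-P_{xy}(x_c,1)>0$ and $\beta:=-P_{yy}(x_c,1)\ge0$, there is a regular solution near $r=0$ with
\[
x=x_c(1-b_0r)+O(r^2),\quad y=1-b_0r+O(r^2),\qquad b_0=\Big(\frac{2kx_c^6}{9\alpha x_c+5\beta}\Big)^{1/2}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
(i) By Theorem~\ref{centertheo}, $y>1$ for small $r>0$. In the given quadrant $\dot x\ge0$, and $\dot y>0$ at $y=1$. So the solution never leaves the quadrant, and $p$ has no zero.

(ii) From~\eqref{identity} we obtain $yB_y=B-3yP_y+y(1-y)xP_{xy}$, and $B(x,1)=0$. With $\xi=x_c-x$, and $\alpha,\beta$ defined as in (iii) but of arbitrary sign, Taylor's formula gives
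\begin{equation}\label{taylor}
P_y=\alpha\xi+\beta u+O(\xi^2+u^2),\qquad B=3\alpha\xi u+\tfrac12(3\beta+\alpha x_c)u^2+O(|\xi|^3+|u|^3).
\end{equation}
For a strongly regular solution $\xi$, $u$ and $\dot y$ are $o(r)$. Then $P_y\dot y-B=o(r^2)$, in contradiction with~\eqref{xy}.

(iii) Substitute $\xi=ra$ and $u=rb$. By~\eqref{taylor}, the system~\eqref{xy} becomes a system for $(a,b)$ whose right hand side is smooth near each point with $r=0$ and $a,b>0$. At $r=0$ this right hand side equals
\[
\Big(x_cb-a,\ -\frac{G(a,b)}{\alpha a+\beta b}\Big),\qquad G=4\alpha ab+\tfrac12(5\beta+\alpha x_c)b^2-kx_c^6 .
\]
It vanishes at $(x_cb_0,b_0)$. Since $G_a,G_b>0$ there, the Jacobian has negative trace and positive determinant. Lemma~\ref{singular} gives the solution.
\end{proof}

\section{Applications of Theorem~\ref{maintheo} and sharp ranges}\label{examples}
The stored energy functions below are those of~\cite[Section 6]{AC}, up to additive constants. The Lam\'e coefficients satisfy $\mu>0$ and $3\lambda+2\mu>0$. Multiplying the stored energy by a positive constant only rescales $r$, so we normalize $\lambda+\mu=1$. Then
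\[
\lambda=2\nu,\qquad\mu=1-2\nu,\qquad-1<\nu<\tfrac12 .
\]
Two of the models reduce to the equation in the following lemma.

\begin{lemma}\label{five}
Let $f$ be smooth, positive and strictly decreasing on $[\phi_c,\infty)$. The solution of
\[
\phi''+\frac4z\phi'=f(\phi),\qquad\phi(0)=\phi_c,\quad\phi'(0)=0,
\]
is global and increases to infinity. For $z>0$,
\begin{equation}\label{hbounds}
2(\phi-\phi_c)\frac{f(\phi)}{f(\phi_c)}\le z\phi'<2(\phi-\phi_c).
\end{equation}
\end{lemma}
\begin{proof}
The function $\phi'/z=\int_0^1\tau^4f(\phi(\tau z))\,d\tau$ is positive, hence strictly decreasing, and it lies between $f(\phi)/5$ and $f(\phi_c)/5$. This gives the first claim and $z\phi'\ge z^2f(\phi)/5$. Integration gives $z\phi'/2<\phi-\phi_c\le z^2f(\phi_c)/10$, and~\eqref{hbounds} follows.
\end{proof}

\subsection{Saint Venant-Kirchhoff materials}
Here $W=\frac14(1-\nu)v_1^4+\nu v_1^2v^2+\frac12v^4-\frac12(1+\nu)(v_1^2+2v^2)$. With $A(x)=(1+\nu)x^2-2\nu$,
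\[
P=\frac{Ay^2-(1-\nu)}{xy^3},\qquad P_y=\frac{3(1-\nu)-Ay^2}{xy^4},\qquad Q=y^2P+\mu\frac{1-y^2}{xy}.
\]
Let $X_\flat^2=(3-\nu)/(1+\nu)$, so that $A(X_\flat)=3(1-\nu)$. The central pressure is positive if and only if $x_c>1$. For $1<x_c<X_\flat$ we have $y^2>1/3$ on $\CC$, and Assumptions~\ref{A}--\ref{D} hold; this is the range found in~\cite{AC}. For $x_c>X_\flat$, Proposition~\ref{degenerate}(i) applies.

For $x_c=X_\flat$, parts (ii) and (iii) of that proposition apply, with $\alpha=2(1+\nu)$ and $\beta=6(1-\nu)/X_\flat$. The solution in (iii) has $1<x<X_\flat$, $y<1$ and positive pressures on some interval $(0,r_1]$. Proposition~\ref{continuation}, with $x(r_1)$ in place of $x_c$, continues it to a ball. We have proved the following.

\begin{theorem}\label{svktheo}
Let $\Delta_\flat=\big(\frac{3-\nu}{1+\nu}\big)^{3/2}$. A Saint Venant-Kirchhoff ball exists if and only if $1<\delta_c\le\Delta_\flat$. It is strongly regular if and only if $\delta_c<\Delta_\flat$, and in that case it is unique.
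\end{theorem}

\subsection{John materials}
Here $W=(1-\nu)(v_1+2v)^2-2(2-\nu)(v_1+2v)-2(1-2\nu)v_1v^2$. Put
\[
\theta=\frac{1-2\nu}{1-\nu},\qquad v_*=\frac{2-\nu}{1-2\nu}>1,\qquad\Delta_*=v_*^{-3}.
\]
With a prime denoting $d/dz$, \eqref{lagrange} gives
\begin{equation}\label{john}
\frac{v^2P}{2(1-\nu)}=\theta(v-1)(v-v_*)-zv',\qquad v''+\frac4zv'=\frac{k}{2(1-\nu)v^2}.
\end{equation}
Moreover $P_y=2(1-\nu)xy^{-2}>0$ and $Q=yP+2\mu(1-y)$.

\begin{theorem}\label{johntheo}
If $\nu\ge1/3$, a John ball exists if and only if $\delta_c>1$. If $\nu<1/3$, a John ball exists if and only if $\delta_c\in[\Delta_\circ,\Delta_*)\cup(1,\infty)$, for a constant $\Delta_\circ$ satisfying
\[
\Big(v_*+\frac{(1-3\nu)^2}{8(1-\nu)(1-2\nu)}\Big)^{-3}<\Delta_\circ<\Delta_* .
\]
All these balls are unique and strongly regular.
\end{theorem}
\begin{proof}
Uniqueness and strong regularity follow from Theorem~\ref{centertheo} and $P_y>0$. For $\delta_c>1$, the case treated in~\cite{AC}, $\CC$ is compact and Theorem~\ref{maintheo} applies. The only other data with positive central pressure are $v_c:=1/x_c>v_*$.

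Let $\phi(s)$ be the solution in Lemma~\ref{five} with $f(\phi)=\phi^{-2}$ and $\phi_c=1$. By scaling, the regular solution is $v=v_c\phi(s)$, where $s$ is a positive multiple of $z$. It has $y<1$, so $Q>0$ wherever $P>0$. By~\eqref{john} it yields a ball if and only if
\[
E(v_c,s):=\theta\big(\phi(s)-v_c^{-1}\big)\big(v_c\phi(s)-v_*\big)-s\phi'(s)\le0\quad\text{for some }s>0 .
\]
Let $S$ be the set of such $v_c>v_*$. Since $E$ increases with $v_c$, $S$ is either empty or an interval with left endpoint $v_*$.

Put $\sigma=\theta(v_*-1)=(1+\nu)/(1-\nu)$ and $g=v-v_*>0$. If $E\le0$, then~\eqref{hbounds} gives
\[
\sigma g+\theta g^2\le zv'<2g-2(v_c-v_*).
\]
This requires $\sigma<2$, that is $\nu<1/3$. It also gives
\[
g<\frac{2-\sigma}\theta,\qquad v_c-v_*<\frac{(2-\sigma)^2}{8\theta}=\frac{(1-3\nu)^2}{8(1-\nu)(1-2\nu)}.
\]
The first bound confines $s$ to a bounded set, so $S$ contains its supremum when it is not empty. Finally, by~\eqref{hbounds}, $E(v_*,s)/(\phi(s)-1)\to\sigma-2$ as $s\to0$. If $\nu<1/3$, then $E(v_*,s)<0$ for some $s$, and $S\neq\varnothing$ by continuity. Take $\Delta_\circ=(\max S)^{-3}$.
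\end{proof}

\subsection{Hadamard materials}
For the Hadamard model analyzed in~\cite{AC} we have $0<\nu<1/2$ and
\[
W=v_1^2v^2+\tfrac12v^4-2(1-\nu)v_1v^2-\nu(v_1^2+2v^2).
\]
Existence is proved there for $1<\delta_c<\Delta_\sharp=(2\nu)^{-3/2}$, whereas $\Delta_\flat=\nu^{-3/2}$. Put
\[
w=v/\sqrt\nu,\qquad w_1=v_1/\sqrt\nu=w+zw',\qquad M(\nu)=2(1-\nu)/\sqrt\nu .
\]
The center datum is $w_c=(\Delta_\flat/\delta_c)^{1/3}$, so $\Delta_\flat$ and $\Delta_\sharp$ correspond to $w_c=1$ and $w_c=\sqrt2$. We find
\begin{gather}
xyP=\frac2{w^2}-2+\frac M{w_1},\qquad xyQ=\Big(\frac2{w^2}-1\Big)y^2+\frac M{w_1}-1,\label{hadPQ}\\
xy(Q-P)=(1-y^2)\Big(1-\frac2{w^2}\Big),\qquad P_y=\frac{2(1-w^{-2})}{xy^2}.\label{hadBE}
\end{gather}
After a constant rescaling of $z$, the equation in~\eqref{lagrange} reads
\[
(w^2-1)\Big(w''+\frac4zw'\Big)+w(w')^2=\frac1{w^2},
\]
which does not contain $\nu$. For $w>1$ it is the equation of Lemma~\ref{five}, with
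\[
\phi=\int_1^w\sqrt{\tau^2-1}\,d\tau,\qquad f(\phi)=\frac1{w^2\sqrt{w^2-1}}.
\]
For $1<w_c<\sqrt2$, let $\Lambda(w_c)$ be the value of $w_1$ at the point where $w=\sqrt2$. The function $\Lambda$ is independent of the material constants.

\begin{theorem}\label{hadtheo}
A strongly regular Hadamard ball in the wide sense exists if and only if $1<\delta_c<\Delta_\flat$, and it is unique. It is a ball if $\delta_c\le\Delta_\sharp$. For $\Delta_\sharp<\delta_c<\Delta_\flat$ it is a ball if and only if
\begin{equation}\label{criterion}
\Lambda\big((\Delta_\flat/\delta_c)^{1/3}\big)\le M(\nu),
\end{equation}
and otherwise $p_\mathrm{tan}(R)<0$. For every $\nu$, \eqref{criterion} holds when $\delta_c$ is close enough to $\Delta_\sharp$. There is $\nu_*\in(0.39,0.47)$ such that balls exist for all $1<\delta_c<\Delta_\flat$ if and only if $\nu\le\nu_*$.
\end{theorem}
\begin{proof}
The central pressure $2(x_c-1)(\nu x_c+1)/x_c$ is positive only for $\delta_c>1$. Proposition~\ref{degenerate}(i),(ii) excludes $\delta_c\ge\Delta_\flat$. For $1<\delta_c<\Delta_\flat$ we have $P_y>0$, and $P\to-\infty$ as $y\to0$, uniformly on $[1,x_c]$. So Theorem~\ref{maintheo} gives the first claim. By~\eqref{hadBE}, $Q\ge P$ along the solution wherever $w\ge\sqrt2$. This settles the case $\delta_c\le\Delta_\sharp$.

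Let $1<w_c<\sqrt2$. If $\Lambda(w_c)>M$, then $P<0$ where $w=\sqrt2$, by~\eqref{hadPQ}. Hence $w<\sqrt2$ at the surface, and $p_\mathrm{tan}(R)<0$ by~\eqref{hadBE}.

For the converse we show that $w_1$ is strictly increasing while $w\le\sqrt2$. Put $h=z\phi'$. By~\eqref{hbounds},
\[
h<2\phi\le2\int_1^w\tau\sqrt{\tau^2-1}\,d\tau=\tfrac23(w^2-1)^{3/2}.
\]
Therefore, writing $f$ for $f(\phi(z))$,
\[
z\big(\log(z^2f)\big)'=2-\frac{(3w^2-2)h}{w(w^2-1)^{3/2}}>2-\frac23\Big(3w-\frac2w\Big)\ge2-\frac{4\sqrt2}3>0 .
\]
As $z^2f$ increases, $h=z^{-3}\int_0^z\tau^4f\,d\tau\le z^2f/3$, and so $zh'=z^2f-3h\ge0$. Since $w_1=w+h/\sqrt{w^2-1}$, we conclude that
\[
w_1'\ge w'\Big(1-\frac{wh}{(w^2-1)^{3/2}}\Big)>w'\Big(1-\frac{2w}3\Big)>0 .
\]
If $\Lambda(w_c)\le M$, it follows that $w_1<M$ while $w<\sqrt2$, and there $Q>0$ by~\eqref{hadPQ}. On the rest of $[0,R)$ we have $Q\ge P>0$. This proves the criterion~\eqref{criterion}.

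At $w=\sqrt2$ we have $\phi=\phi_1:=\frac12\big(\sqrt2-\log(1+\sqrt2)\big)$, $f=\frac12$ and $w_1=\sqrt2+h$. Thus~\eqref{hbounds} gives
\[
\sqrt2+\frac{\phi_1-\phi_c}{f(\phi_c)}\le\Lambda(w_c)<\sqrt2+2(\phi_1-\phi_c).
\]
The function $M$ decreases from $\infty$ to $\sqrt2$ on $(0,\frac12)$. So~\eqref{criterion} holds for $w_c$ near $\sqrt2$, and it holds for all $w_c$ exactly when $\nu\le\nu_*$, where $M(\nu_*)=\sup\Lambda$. The upper bound gives $\sup\Lambda\le\sqrt2+2\phi_1<1.95<M(0.39)$. For $w_c^2=3/2$ we have $\phi_1-\phi_c>0.16$ and $f(\phi_c)<1$, so the lower bound gives $\sup\Lambda>1.57>M(0.47)$.
\end{proof}

{\it Remark.} For $\nu>\nu_*$ this shows that Assumption~\ref{D} cannot be omitted from the last statement of Theorem~\ref{maintheo}.

\subsection{Signorini materials}
With $c=1+4\nu\in(-3,3)$, the quasi-linear Signorini stored energy is
\[
\mathcal W=\frac{3+2c}{8x^3y}-\frac{c}{4x}\Big(\frac2y+y\Big)+\frac x8\Big(\frac4y+4y+y^3\Big).
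\]
In terms of $a=x^2$ and $b=x^2y^2$,
\begin{equation}\label{sig}
\begin{gathered}
8P=c(4a-2b-2)-3-4a^2+4ab+3b^2,\\
2(Q-P)=(a-b)(2a+b-c),\qquad 2P_y=ay(2a+3b-c).
\end{gathered}
\end{equation}
At the center $8P=(a-1)(3a+3+2c)$. The central pressure is therefore positive exactly when $\delta_c>1$, or when $\nu<-5/8$ and
\[
\delta_c<\Delta_*:=\Big(-\frac{5+8\nu}3\Big)^{3/2}<1 .
\]

\begin{theorem}\label{sigtheo}
A Signorini ball exists for every $\delta_c>1$, and it satisfies~\eqref{bounds}. If $\nu\ge-5/8$ there are no other balls. If $\nu<-5/8$, there is $\Delta_\circ\in(0,\Delta_*)$ such that a ball with $\delta_c\le1$ exists if and only if $\delta_c\in[\Delta_\circ,\Delta_*)$. All these balls are unique and strongly regular.
\end{theorem}

\begin{proof}[Proof for $\delta_c>1$]
Let $a\ge1$, $0\le b\le a$ and $(a,b)\ne(1,1)$. The coefficient of $c$ in $8P$ is then positive, and replacing $c$ by $3$ gives
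\[
8P<(3b+d)(b-d),\qquad d=3-2a .
\]
The right hand side is nonpositive if $b=0$. It is negative if $2a+b\le c$, since then $0\le b<d$. So $P\ge0$ implies $b>0$ and $2a+b>c$, and these inequalities also hold at $(1,1)$. As $P$ is continuous up to $y=0$, the first shows that $\CC$ is compact. By~\eqref{sig} the second gives $P_y>0$ and $Q\ge P$ on $\CC$. Theorem~\ref{maintheo} applies.
\end{proof}

\begin{proof}[Proof for $\delta_c<\Delta_*$]
Put $n=-c\in(\frac32,3)$ and $\xi=x^2/n$. The center datum satisfies $\xi_c<\xi_*:=(2n-3)/(3n)<1/3$. By~\eqref{sig}, $P_y>0$ everywhere and $Q\ge P$ for $y\le1$. By Theorem~\ref{centertheo} the regular solution is unique and its center is strongly regular. As in Proposition~\ref{continuation}(i), $y<1$ for $r>0$ and $\xi$ decreases. The solution yields a ball if and only if $p$ has a zero. Let $S$ be the set of $\xi_c\in(0,\xi_*)$ for which this happens. We have
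\[
\frac{8P}{n^2}=e-H,\qquad e=\frac{2n-3}{n^2},\qquad H=2\xi(2-y^2)+\xi^2(4-4y^2-3y^4),
\]
and $H_\xi>0>H_y$ for $\xi<1/3$, $0<y\le1$. Set
\[
D=1+2\xi+3\xi y^2,\quad E=1+2\xi+\xi y^2,\quad f=2+y+\frac{4\xi yu}D,\quad V=\frac{2knr^2\xi^2}D,\quad N=\frac Vu .
\]
Equations~\eqref{xp} and~\eqref{xy} become
\begin{equation}\label{sigsys}
\dot\xi=-2\xi u,\qquad\dot y=F:=uf-V,\qquad\dot p=n^2\xi u\big[(1+y)E-\tfrac12NDy\big].
\end{equation}

\emph{Step 1: $N\le5$.} By~\eqref{uasymp}, $N\to5$ as $r\to0$. From~\eqref{sigsys},
\[
\frac{\dot N}N=2y-\frac{2u}D-\Big(1-\frac{6\xi yu}D\Big)(N-f).
\]
Since $6\xi y\le D$, we have $f\le3$ and $1-6\xi yu/D\ge y$. Hence $\dot N<0$ whenever $N\ge5$. If $N(r_0)>5$, then $N\geq N(r_0)$ on $(0,r_0]$, which contradicts the limit at the center.

\emph{Step 2: $y>1/2$ throughout any ball.} If $y\le1/2$, then $D\le\frac76E$, and Step 1 gives $\frac12NDy\le\frac{35}{12}yE<(1+y)E$. So $\dot p>0$ at such points. As $\dot p(R)\le0$, we get $y(R)>1/2$. For $r<R$ the value of $\xi$ is larger and the value of $H$ is smaller than at $R$. The monotonicity of $H$ then forces $y(r)>y(R)$.

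\emph{Step 3: $S$ contains a right neighborhood of each of its points.} We use a Sturm comparison argument. The function $\ell=\log x$ satisfies $\dot\ell=y-1$ and $\ddot\ell=F$. Regard $F$ as a function of $(t,\ell,y)$. Along a ball, consider the linearized operator
\[
\mathcal L\psi=\ddot\psi-F_y\dot\psi-F_\ell\psi,\qquad F_\ell=\frac{8\xi yu^2}{D^2}-\Big(2+\frac2D\Big)V .
\]
Differentiating the equation in $t$ gives $\mathcal Lu=2V>0$, and therefore
\[
\mathcal L(1-2u)=-\Big(2-\frac2D\Big)V-\frac{8\xi yu^2}{D^2}<0 .
\]
Let $\zeta$ be the derivative of $\ell$ with respect to $\log x_c$ at fixed $r$. By Lemma~\ref{singular} it exists and satisfies $\mathcal L\zeta=0$, with $\zeta\to1$ and $\dot\zeta\to0$ at the center. Let $\varrho>0$ solve $\dot\varrho=-F_y\varrho$. Since $F_y\to-3$ at the center, $\varrho\to0$ there. Hence, for $\psi=1-2u$ and for $\psi=u$,
\[
\varrho\,(\psi\dot\zeta-\zeta\dot\psi)=-\int_{-\infty}^t\varrho\,\zeta\,\mathcal L\psi\,dt'.
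\]
Take first $\psi=1-2u$, which is positive on $[0,R]$ by Step 2. Then $\zeta/\psi$ increases as long as $\zeta>0$, so $\zeta>0$ on $[0,R]$. Taking next $\psi=u$ gives $\dot\zeta-\zeta\dot u/u<0$ at $r=R$. This expression is the derivative of $y$ with respect to $\log x_c$ at fixed $x$. So a solution with slightly larger $\xi_c$ passes through the value $\xi(R)$ with smaller $y$. At that point $H>e$, that is, $p<0$.

\emph{Step 4: $S$ is closed in $(0,\xi_*)$ and $\inf S>0$.} At the surface of a ball, $e=H\le4\xi+4\xi^2$. Hence $\xi\ge\xi_0$ throughout the ball, for some $\xi_0>0$ depending only on $n$. Since $V\le5$, the radii of all balls are uniformly bounded. Let a sequence in $S$ converge to $\xi_c\in(0,\xi_*)$, and pass to a subsequence whose radii converge to $R$. These balls lie in the compact set $[\xi_0,\xi_*]\times[\frac12,1]$. By continuous dependence, the solution with datum $\xi_c$ stays in this set, exists on $[0,R]$, and has $p(R)=0$. So $\xi_c\in S$.

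\emph{Step 5: $S\ne\varnothing$.} For $\xi_c=\xi_*$ we have $p(0)=0$. At the center the bracket in~\eqref{sigsys} tends to $2(1+3\xi_*)-\frac52(1+5\xi_*)<0$. So $p(r_0)<0$ for some small $r_0>0$, and the same holds for slightly smaller $\xi_c$.

By Steps 3--5, $S=[\xi_\circ,\xi_*)$ for some $\xi_\circ\in(0,\xi_*)$. Take $\Delta_\circ=(n\xi_\circ)^{3/2}$.
\end{proof}

\end{document}
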